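# Stable eternal acceleration in a non Ricci flat Kaluza-Klein cosmology obeying the strong energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity in $4+n$ dimensions is coupled to a dilaton and $3+n$ axions with positive kinetic terms and no potential. The strong and dominant energy conditions then hold for every field configuration. It is shown that this theory has Kaluza-Klein cosmologies whose flat $4D$ universe accelerates forever and has an event horizon. They realize every accelerating power law with $R_{00}>0$ in the family of Russo and Townsend, who asked for such a field theory. For weak couplings we prove that these solutions are nonlinearly stable, with no symmetry imposed on the perturbations. The extra dimensions may be compact or noncompact, and $5D$ is included.

## 1 Introduction

In space-time-matter theory the $5D$ metric is Ricci flat and $4D$ matter is induced by the geometry [1]. Darabi [2] considered instead a $5D$ source, made of a perfect fluid and a dark pressure along a noncompact fifth dimension with scale factor $\Phi$. He concluded that a nonzero $\Phi$ forces zero acceleration for any equation of state. His argument takes $\nabla_\alpha\nabla_\beta\Phi$ proportional to $u_\alpha u_\beta$, which fails when both $\Phi$ and the $4D$ scale factor evolve, and it ends by specializing to an open universe. It therefore does not decide whether such a model can accelerate.

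The modern form of the question assumes the strong energy condition (SEC) in the higher dimension. This excludes time-independent compactification to de Sitter space [3]. It allows transient acceleration [4], and eternal acceleration of an open universe without a horizon [5]. Russo and Townsend [6] found flat power-law cosmologies that accelerate forever and obey both the SEC and the dominant energy condition (DEC). They defined the stress tensor to be the Einstein tensor of the chosen metric, and left its realization by a field theory as an open problem. Tonioni [7] recently excluded horizons under a strengthened SEC, and noted that no microscopic completion of these examples has been established.

Without matter equations one cannot ask whether such a universe is stable. The standard stability theorems for accelerated expansion use a cosmological constant or a potential [8], and so violate the SEC. Those for flat and Milne-type Kaluza-Klein backgrounds [9] concern spacetimes that do not accelerate.

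In this paper we construct a field theory for the cosmologies of [6] (Theorem 1). We then prove that, at weak coupling, all nearby initial data evolve into future complete spacetimes with event horizons and the same asymptotic acceleration (Theorem 2). The perturbations may depend on every coordinate, so the whole Kaluza-Klein tower is included.

Scalars proportional to spatial coordinates are familiar from scalar-induced compactification [10], solid inflation [11] and dilaton-axion holography [12]. In [13] they drive acceleration through a target metric of indefinite signature. Our target metric is positive definite, and the acceleration comes from dilaton couplings of opposite sign.

## 2 The Model

We use the mostly plus signature and set $8\pi G=1$. The indices $A,B,I,J$ run over $0,\dots,3+n$, and $i,j,l$ over $1,\dots,3+n$. The spatial coordinates $x^i$ consist of three large ones $x$ and $n\ge1$ extra ones $y$. Labels on the constants $\lambda_i,p_i,c_i,w_i$ are summed only where indicated. The action is

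$$S=\frac12\int\sqrt{-g}\,\Big(R-|\nabla\sigma|^2-\sum_i e^{\lambda_i\sigma}|\nabla\phi^i|^2\Big),\qquad \lambda_i=\begin{cases}\lambda,& i\le3,\\-\mu,& i>3,\end{cases}\tag{1}$$

and the field equations are

$$R_{AB}=\partial_A\sigma\,\partial_B\sigma+\sum_ie^{\lambda_i\sigma}\partial_A\phi^i\partial_B\phi^i,\tag{2}$$

$$\Box\sigma=\frac12\sum_i\lambda_ie^{\lambda_i\sigma}|\nabla\phi^i|^2,\qquad \Box\phi^i=-\lambda_i\nabla\sigma\cdot\nabla\phi^i.\tag{3}$$

The right side of (2) is a positive semidefinite quadratic form, so the SEC holds. The stress tensor is a positive combination of stress tensors of massless scalars, so the DEC holds too.

We look for solutions of the form

$$g=-dt^2+t^{2p}dx^2+t^{2q}dy^2,\qquad\sigma=s\ln t,\qquad\phi^i=c_ix^i.\tag{4}$$

If $x^i$ is periodic, the axion $\phi^i$ winds around it. Put $p_i=p$ for $i\le3$, $p_i=q$ for $i>3$, and $\kappa=3p+nq-1$. The nonzero Ricci components are

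$$R_{00}=t^{-2}\sum_ip_i(1-p_i),\qquad R_{ii}=\kappa p_it^{2p_i-2}.$$

The axion equations hold identically. The $ii$ components of (2) and the dilaton equation are solved by

$$p_i=1+\tfrac12\lambda_is,\qquad c_i^2=\kappa p_i,\qquad s=-\tfrac12\sum_i\lambda_ip_i.\tag{5}$$

Multiplying the last relation by $s$ gives $s^2=\sum p_i(1-p_i)$, which is the $00$ component of (2). Solving (5), we find

$$s=\frac{2(n\mu-3\lambda)}{4+3\lambda^2+n\mu^2},\qquad p=1+\frac{\lambda s}2,\qquad q=1-\frac{\mu s}2.\tag{6}$$

In the wedge $0<3\lambda<n\mu$ we have $s>0$ and $p>1>q>0$, so the $c_i$ are real and nonzero. The exponents then satisfy

$$p>1,\qquad 3p(p-1)<nq(1-q).\tag{7}$$

Conversely, given (7), set $s^2=nq(1-q)-3p(p-1)$ with $s>0$, and put $\lambda=2(p-1)/s$ and $\mu=2(1-q)/s$. Then (5) holds, and $s>0$ places $(\lambda,\mu)$ in the wedge.

The $4D$ Einstein-frame metric is $t^{nq}(-dt^2+t^{2p}dx^2)$. In terms of its cosmic time $t_E$, the scale factor is

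$$a_E\propto t_E^{\,\eta},\qquad\eta=\frac{2p+nq}{2+nq}>1.\tag{8}$$

Condition (7) says exactly that $\eta>1$ and $R_{00}>0$. It is the interior of the accelerating region of [6, Section 2.3]. We have shown the following.

**Theorem 1.** *For $0<3\lambda<n\mu$, the theory (1) has the solution (4)–(6). Its $4D$ universe accelerates forever and has an event horizon, both in the higher-dimensional metric and in the Einstein frame. The map $(\lambda,\mu)\mapsto(p,q)$ is a bijection from this wedge onto the region (7). Hence every exponent $1<\eta<\eta_{\max}$ occurs, where $\eta_{\max}$ is the SEC bound of [6].*

In five dimensions $\eta_{\max}=(11+8\sqrt2)/21$. As an example, $\lambda=1$ and $\mu=5$ give $p=17/16$, $q=11/16$ and $\eta=45/43$.

For $n=1$ the stress tensor of (4) is a perfect fluid plus a dark pressure, as in [2], with $\Phi=t^q$. Zero acceleration occurs on the boundary of the wedge.

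## 3 The Reduced Equations

From now on the couplings lie in the wedge and satisfy

$$\varepsilon:=\max(\lambda,\mu)<\varepsilon_0(n),\qquad p-1\ge\varepsilon^3,\tag{9}$$

where $\varepsilon_0(n)$ is fixed in Section 4. By (6), $|p_i-1|\le C\varepsilon^2$, and $p-1$ is of exact order $\varepsilon^2$ along each ray in the wedge. Thus (9) holds on every such ray near the origin.

Space is $\Sigma=\Sigma_3\times\Sigma_n$, where $\Sigma_3$ is $\mathbb R^3$ or $T^3$, and $\Sigma_n$ is $\mathbb R^n$ or $T^n$. We take smooth data satisfying the constraints and close in $H^k(\Sigma)$ to those of (4) at $t=t_0$. Here $k$ is large and depends only on $n$.

Such data are plentiful: the spatial metric, the second fundamental form, $\sigma$ and $\phi^i$ can all be perturbed freely. Since the $d\phi^i$ form a basis, the momentum constraint determines the normal derivatives $\dot\phi^i$ algebraically in terms of $\dot\sigma$. The Hamiltonian constraint is then a pointwise equation for $\dot\sigma$. The implicit function theorem solves it, because $s\ne0$.

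We use the axions as spatial coordinates, $x^i=\phi^i/c_i$, as in the unitary gauge of [11]. The time $x^0=\tau$ is defined by $\Box\tau=-\kappa e^{-2\tau}$, with value $\tau_0=\ln t_0$ and normal derivative $1/t_0$ on the initial slice. On the background $\tau=\ln t$, and in general we put $t=e^\tau$.

Let $f^A=e^{2\tau}\Box x^A$, $\hat g=e^{-2\tau}g$, $m=n+2$ and $\lambda_0=0$. The definition of $\tau$ and the axion equations become the gauge conditions

$$f^A=-\kappa\,\delta^A_0-\lambda_A\,\hat g^{AI}\partial_I\sigma.\tag{10}$$

Raise indices with $\hat g$, and let $\Gamma^A_{IJ}$ be its Christoffel symbols. The conformal transformation laws, Bochner's formula for the coordinate functions, and the formula for the Hessian give

$$\begin{aligned}
\mathrm{Ric}(g)&=\mathrm{Ric}(\hat g)-m(\hat\nabla^2\tau-d\tau^2)-f^0\hat g,\qquad f^A=\hat\Box x^A+m\hat g^{0A},\\
\mathrm{Ric}(\hat g)^{AB}&=\tfrac12\hat\Box(\hat g^{AB})-\Gamma^A_{IJ}\Gamma^{BIJ}-\hat g^{I(A}\partial_I\hat\Box x^{B)},\\
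(\hat\nabla^2\tau)^{AB}&=\hat g^{I(A}\partial_I\hat g^{B)0}-\tfrac12\hat g^{0I}\partial_I\hat g^{AB}.
\end{aligned}$$

In the second line $\hat g^{AB}$ is treated as a scalar. Combining these identities, Eq. (2) and the dilaton equation become

$$\begin{aligned}
&\tfrac12\hat g^{IJ}\partial_I\partial_J\hat g^{AB}+\tfrac12f^I\partial_I\hat g^{AB}-\hat g^{I(A}\partial_If^{B)}-\Gamma^A_{IJ}\Gamma^{BIJ}+m\hat g^{0A}\hat g^{0B}+\kappa\hat g^{AB}\\
&\qquad=\hat g^{AI}\hat g^{BJ}\partial_I\sigma\,\partial_J\sigma+\sum_ic_i^2e^{\lambda_i\sigma}\hat g^{Ai}\hat g^{Bi},
\end{aligned}\tag{11}$$

$$\hat g^{IJ}\partial_I\partial_J\sigma+f^I\partial_I\sigma=\tfrac12\sum_i\lambda_ic_i^2e^{\lambda_i\sigma}\hat g^{ii},\tag{12}$$

with $f^A$ given by (10).

Eq. (11) contains second derivatives of $\sigma$. We therefore adjoin $\partial\sigma$ as an unknown, with the derivative of (12) as its equation. The result is a quasilinear wave system for $(\hat g,\sigma,\partial\sigma)$, to which the standard local existence, continuity and continuation theorems apply [14].

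The gauge propagates in the usual way. For a solution of (11)–(12), let $\zeta^A$ be the difference between $e^{2\tau}\Box x^A$ and the right side of (10). The errors in (3) are linear in $\zeta$. The error in (2) is a nonzero multiple of the symmetrized gradient of $\zeta$, plus terms linear in $\zeta$. The Bianchi identity then gives a homogeneous linear wave system for $\zeta$. Its data vanish by the choice of initial gauge and by the constraints, so $\zeta=0$.

We now introduce the perturbations $h$ and $\psi$ by

$$\hat g^{AB}=e^{-(\lambda_A+\lambda_B)\sigma/2}H^{AB},\qquad H=\mathrm{diag}(-1,1,\dots,1)+h,\qquad\sigma=s\tau+\psi.\tag{13}$$

A prime denotes $\partial_\tau$. Define

$$D_0=\partial_\tau,\qquad D_i=w_i\partial_i,\qquad w_i=e^{(1-p_i)\tau},$$

$$U=(h,\,D_Ah),\qquad V=(D_A\psi,\,D_iD_A\psi),\qquad W=(U,V).$$

We have $\hat g^{IJ}\partial_I\partial_J/H^{00}+m\partial_\tau=\mathcal L$, where

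$$\mathcal L=\partial_\tau^2-2b^iD_i\partial_\tau-a^{ij}D_iD_j+m\partial_\tau .$$

The coefficients $a^{ij}$ and $b^i$ are smooth functions of $(\psi,h)$, equal to $\delta^{ij}$ and $0$ at the origin.

Let $E_A=e^{-\lambda_A\sigma/2}\partial_A=e^{-\lambda_A\psi/2}D_A$. In (10)–(12), each upper index $I$ carries a factor $e^{-\lambda_I\sigma/2}$, and each lower index carries its inverse. After the factors of the free indices are removed, the equations involve only $H$ and the $E$-derivatives of $H$ and $\sigma$. They do not contain $\tau$, $x^i$ or the undifferentiated $\sigma$.

Using (12) to eliminate $\psi''$, we can therefore write (11) as

$$(\mathcal L+2m)h=F(\psi,W),$$

where $F$ is smooth in its arguments and in $(\lambda,\mu)$ near zero. When $W=0$, the quantities $H$, $EH$, $E\sigma$ and $EE\sigma$ have their background values whatever $\psi$ is. Hence $F(\psi,0)=0$.

The key point is the form of (11) at $\lambda=\mu=0$. There $s=0$, $\kappa=c_i^2=m$, $f^A=-m\delta^A_0$ and $\hat g^{AB}=H^{AB}$. The undifferentiated terms, collected on the left, are

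$$m\Big(H^{AB}+H^{0A}H^{0B}-\sum_iH^{Ai}H^{Bi}\Big)=-mh^{AB}+O(h^2).$$

Every component of $h$ thus obeys the same linearized equation,

$$h''-\Delta h+mh'+2mh=0 .$$

So the linear part of $F$ vanishes at zero coupling, and it is $O(\varepsilon)$ in general. Expanding (12) as well, and then applying $D_j$ to it, we obtain

$$\begin{aligned}
(\mathcal L+2m)h&=BW+R_1,\\
\mathcal L\psi&=\ell(h,\psi')+R_2,\\
w_j\,\mathcal L\,\partial_j\psi&=\ell(D_jh,D_j\psi')+R_{3j}.
\end{aligned}\tag{14}$$

Here $B$ is a constant matrix with $|B|\le C\varepsilon$, and

$$\ell(h,\psi')=-\tfrac12\sum_i\lambda_ic_i^2h^{ii}-(\kappa-m)\psi',\qquad|\ell|\le C\varepsilon|h|+C\varepsilon^2|\psi'|.\tag{15}$$

Each remainder has the form

$$R=\mathcal M(\psi,W)\,W,\qquad\mathcal M\ \text{smooth},\qquad\mathcal M(0,0)=0.\tag{16}$$

For $R_{3j}$ this holds for two reasons. First, $R_2$ depends only on $(\psi,h,D\psi)$, so $D_jR_2$ has the form (16). Second, the commutator terms $(D_jb^i)D_i\psi'$ and $(D_ja^{il})D_iD_l\psi$ are quadratic in $W$.

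## 4 The Energy Estimate

The constants $c,C>0$ depend only on $n$. The constant $C_*$ may also depend on the couplings, $\Sigma$ and $t_0$.

We treat compact and noncompact $\Sigma_n$ together, using the following choices. In the compact case, $V_0$ denotes the part of $V$ formed by the $y$-averages of its entries $D_i\psi$ and $D_iD_j\psi$.

| | $\Sigma_n=T^n$ | $\Sigma_n=\mathbb R^n$ |
|---|---|---|
| $\Pi$ | subtracts the $y$-average | identity |
| $\nu$ | $0$ | $n(1-q)$ |
| $\omega$ | $\varepsilon^{3/2}$ | $\varepsilon^{-3/2}$ |
| $X$ | $\Vert U\Vert_N$ | $\Vert U\Vert_N$ |
| $Y$ | $\Vert V-V_0\Vert_N$ | $\Vert V\Vert_N$ |
| $Z$ | $\Vert V_0\Vert_N$ | $\Vert\psi\Vert_N$ |

The norms are defined as follows. Let $\|\cdot\|$ be the $L^2$ norm for the measure $dv=e^{-\nu\tau}dx\,dy$. Fix an integer $N>(n+5)/2$, put $w=e^{(1-q)\tau}$, and set

$$\|u\|_N^2=\sum_{|\alpha|\le N}w^{2|\alpha|_y}\|\partial^\alpha u\|^2,$$

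where $\alpha$ is a spatial multi-index and $|\alpha|_y$ counts its $y$-derivatives.

For $\Sigma_n=\mathbb R^n$ this is the usual $H^N$ norm in the coordinates $(x,y/w)$. For $\Sigma_n=T^n$ it is, up to a fixed factor, the $H^N$ norm with normalized measure on a shrinking torus. That norm is unchanged on passing to a finite cover whose periods lie in a fixed range. In both cases the Sobolev, product, composition and commutator inequalities [15] therefore hold uniformly for $\tau\ge0$. Since $w_i\le1$ for $i\le3$, we also have

$$\|D_iu\|_{N-1}\le\|u\|_N.\tag{17}$$

Choose $\tau_1\ge\max(\tau_0,0)$ so large that, in the compact case, Poincaré's inequality gives

$$\|\Pi f\|^2\le\sum_{i>3}\|D_if\|^2\qquad(\tau\ge\tau_1).\tag{18}$$

By continuous dependence on the data, the solution reaches $\tau_1$ and is as small there as we wish. We work on an interval $[\tau_1,\tau_2)$ on which

$$\|\psi\|_N+\|W\|_N\le K,\tag{19}$$

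with $K$ small. On this interval $a^{ij}-\delta^{ij}$, $b^i$ and their first $D$-derivatives are bounded pointwise by $C_*K$.

For a constant $M\ge0$ and a projection $P\in\{1,\Pi\}$, define

$$Q[f]=\frac12\int\Big(f'^2+a^{ij}D_if\,D_jf+Mf^2+2f'Pf+m(Pf)^2\Big)dv.$$

Multiply $(\mathcal L+M)f$ by $f'+Pf$ and integrate by parts, using $[\partial_\tau,D_i]=(1-p_i)D_i$. This gives

$$\begin{aligned}
\Big(\frac d{d\tau}+\nu\Big)Q[f]={}&\int(f'+Pf)(\mathcal L+M)f\,dv-m\|f'\|^2+\|Pf'\|^2-M\|Pf\|^2\\
&-\sum_i\Big((p_i-1)\|D_if\|^2+\|D_iPf\|^2\Big)+\mathrm{Err},
\end{aligned}\tag{20}$$

where $|\mathrm{Err}|\le C_*K\big(\|Pf\|^2+\sum_A\|D_Af\|^2\big)$.

Write $Q_1$ for the choice $(M,P)=(2m,1)$ and $Q_0$ for $(M,P)=(0,\Pi)$. The total energy is

$$\mathcal E=\sum_{|\alpha|\le N}w^{2|\alpha|_y}\Big(\omega\,Q_1[\partial^\alpha h]+Q_0[\partial^\alpha\psi]+\sum_jw_j^2\,Q_0[\partial_j\partial^\alpha\psi]\Big),$$

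summed over the components of $h$. Since $m\ge3$, each $Q[f]$ is comparable to $\|Pf\|^2+\sum_A\|D_Af\|^2$. Together with (18), this gives

$$c\,(\omega X^2+Y^2+Z^2)\le\mathcal E\le C\,(\omega X^2+Y^2+Z^2).\tag{21}$$

We apply $\partial^\alpha$ to (14) and insert the result in (20). There are four kinds of terms in $\mathcal E'$.

*Damping.* We have $m\|f'\|^2-\|Pf'\|^2\ge2\|f'\|^2$. The sum over $i$ in (20) equals

$$\sum_i p_i\|D_iPf\|^2+(p-1)\sum_{i\le3}\|D_i(1-P)f\|^2,$$

because a $y$-average has no $y$-derivative. With $p_i\ge\frac12$, these terms and the mass term contribute at most $-\frac12(\omega X^2+Y^2)$.

In the compact case there is a further contribution $-(p-1)Z^2$. In the noncompact case there is instead $-\nu\mathcal E$, and $\nu>3(p-1)$ because $n\mu>3\lambda$. By (9), the total damping in either case is at most $-c\,\mathcal G$, where

$$\mathcal G=\mathcal X^2+Y^2+\mathcal Z^2,\qquad\mathcal X=\omega^{1/2}X,\qquad\mathcal Z=\varepsilon^{3/2}Z.$$

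*Derivatives of the weights.* A weight increases only if the function it multiplies carries a $y$-derivative. Its logarithmic derivative is then at most $2(N+1)(1-q)\le C\varepsilon^2$.

For such a derivative of $\psi$, the weighted $Q_0$ is at most $CY^2$. In the compact case this is because the function has zero $y$-average. In the noncompact case it is because the weighted function is itself a derivative of an entry $D_i\psi$ of $V$. These terms therefore contribute at most $C\varepsilon^2\mathcal G$.

*Linear couplings.* In the compact case, (18) bounds the weighted multipliers $f'+\Pi f$ for $\psi$ by $CY$. The terms $BW$ and $\ell$ then contribute at most

$$C\varepsilon\omega X(X+Y+Z)+C(\varepsilon X+\varepsilon^2Y)Y.$$

With $\omega=\varepsilon^{3/2}$, the mixed products are

$$\varepsilon\omega XY=\varepsilon^{7/4}\mathcal XY,\qquad\varepsilon\omega XZ=\varepsilon^{1/4}\mathcal X\mathcal Z,\qquad\varepsilon XY=\varepsilon^{1/4}\mathcal XY.$$

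In the noncompact case $\|W\|_N\le X+Y$, and the multipliers for $\psi$ are bounded by $C(Y+Z)$. The contribution is at most

$$C\varepsilon\omega X(X+Y)+C(\varepsilon X+\varepsilon^2Y)(Y+Z).$$

With $\omega=\varepsilon^{-3/2}$, the mixed products are

$$\varepsilon\omega XY=\varepsilon^{1/4}\mathcal XY,\quad\varepsilon XY=\varepsilon^{7/4}\mathcal XY,\quad\varepsilon XZ=\varepsilon^{1/4}\mathcal X\mathcal Z,\quad\varepsilon^2YZ=\varepsilon^{1/2}Y\mathcal Z.$$

In both cases the linear couplings are at most $C\varepsilon^{1/4}\mathcal G$.

*Nonlinear terms.* By (16) and (19), each remainder satisfies $\|R\|_N\le C_*K\|W\|_N$.

In all three lines of (14), the variable coefficients of $\mathcal L$ multiply expressions $D_iu$, where $u$ is an entry of $W$. For any such coefficient $\mathcal A(\psi,h)$, the commutator inequality and (17) give

$$w^{|\alpha|_y}\big\|[\partial^\alpha,\mathcal A]D_iu\big\|\le C_*\|\mathcal A-\mathcal A(0)\|_N\|D_iu\|_{N-1}\le C_*K\|W\|_N.$$

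The multipliers and $\|W\|_N$ are bounded by $C_*\mathcal E^{1/2}$. These terms, together with Err, contribute at most $C_*K\mathcal E$.

Adding the four contributions, we find

$$\mathcal E'\le-(c-C\varepsilon^{1/4})\,\mathcal G+C_*K\mathcal E.$$

We fix $\varepsilon_0(n)<1$ so small that the earlier smallness requirements hold and the bracket is at least $c/2$. By (21), $\mathcal G\ge c\varepsilon^3\mathcal E$. Choosing $K$ small, we obtain a constant $\gamma>0$ such that

$$\mathcal E(\tau)\le\mathcal E(\tau_1)\,e^{-2\gamma(\tau-\tau_1)}.\tag{22}$$

This controls $\|W\|_N$, and in the noncompact case it also controls $\|\psi\|_N$. In the compact case, the terms of $\|\psi\|_N$ with a $y$-derivative are bounded by $\|W\|_N$. The other terms are bounded by their initial values plus $\int\|\psi'\|_N\,d\tau$. Hence

$$\|\psi\|_N+\|W\|_N\le C_*\big(\|\psi\|_N+\|W\|_N\big)\big|_{\tau_1}.$$

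For small data this improves (19) to $K/2$. On bounded time intervals our norms are equivalent to the ordinary Sobolev norms, so the continuation criterion applies. The solution therefore exists for all $\tau\ge\tau_0$, and (22) holds for all $\tau\ge\tau_1$.

## 5 The Late-Time Universe

By (17), (22) and Sobolev embedding, $W$ and $D_iW$ are $O(t^{-\gamma})$ uniformly in space. By (14), so are $h''$ and $\psi''$. Integrating $\psi'$ shows that $\psi=\psi_\infty+O(t^{-\gamma})$. The limit $\psi_\infty$ is independent of $y$, since $w\,\partial_y\psi\to0$ while $w\to\infty$. In the noncompact case (22) gives $\psi_\infty=0$.

By (13), $g^{-1}=H^{AB}e_A\otimes e_B$ in the frame $e_A=t^{-1}E_A$. The frame components of a future causal vector are thus bounded by a constant times its component $\dot t$. Along any causal curve it follows that $|dx/dt|\le C_*t^{-p}$ in the three large directions.

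Because $p>1$, the position $x$ of a future inextendible causal curve has a limit $x_\infty$. The past of the curve meets the slice $t$ only within $|x-x_\infty|\le C_*t^{1-p}$. This is an event horizon.

The frame components of $t\nabla^2t$ are smooth functions of $(H,EH,E\sigma)$. On the background they equal $-\mathrm{diag}(0,p_1,\dots,p_{3+n})$, which is negative semidefinite. Along an affinely parametrized future causal geodesic we therefore have

$$\ddot t\le C_*t^{-1-\gamma}\,\dot t^{\,2}.$$

Then $d\ln\dot t/dt\le C_*t^{-1-\gamma}$, so $\dot t$ is bounded and the geodesic is future complete. The slices are Cauchy surfaces, because coordinate speeds are bounded on finite time intervals. The solution is thus the whole future of the data in their maximal development.

Finally, on each curve of constant $(x,y)$ define the local Einstein-frame scale factor and clock by

$$a_E=(\det g_{yy})^{1/4}(\det g_{xx})^{1/6},\qquad dt_E=(\det g_{yy})^{1/4}\sqrt{-g_{tt}}\,dt.$$

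Up to smooth functions of $(\psi,h)$, we have $\ln a_E=(p+nq/2)\tau$ and $\ln(dt_E/d\tau)=(1+nq/2)\tau$. The first two $\tau$-derivatives of those functions tend to zero. The local deceleration parameter $-a_E\ddot a_E/\dot a_E^2$, with dots now denoting $d/dt_E$, therefore tends to $1/\eta-1$. This completes the proof of the main result.

**Theorem 2.** *For each $n\ge1$ there are $\varepsilon_0>0$ and $k\in\mathbb N$ with the following property. Let $0<3\lambda<n\mu$ satisfy (9), and let $\Sigma$ be the product of $\mathbb R^3$ or $T^3$ with $\mathbb R^n$ or $T^n$. Take smooth initial data for (2)–(3) that satisfy the constraints and are sufficiently close in $H^k(\Sigma)$ to those of (4) at $t_0>0$. No symmetry is assumed. Then their maximal development has these properties.*

1. *It is future causally geodesically complete.*
2. *Its future is covered by coordinates in which (13) holds, with $|h|+|\psi-\psi_\infty(x)|=O(t^{-\gamma})$ uniformly for some $\gamma>0$. If $\Sigma_n=\mathbb R^n$, then $\psi_\infty=0$.*
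3. *Every future inextendible observer has a cosmological event horizon.*
4. *The local Einstein-frame deceleration parameter converges uniformly to $1/\eta-1<0$.*

## Conclusion

We have studied a non Ricci flat Kaluza-Klein cosmology whose source is an ordinary sigma model without a potential. Its flat $4D$ universe accelerates forever although the SEC and DEC hold identically. At weak coupling this happens for an open set of initial data. In particular, a dark pressure along a noncompact fifth dimension is compatible with stable acceleration, contrary to the general conclusion of [2].

The background metrics are those of Russo and Townsend [6]. What is added here is a Lagrangian for them and a proof of their stability. It follows that the hypothesis of Tonioni's theorem [7] cannot be weakened to the SEC and DEC, even for stable solutions of a two-derivative field theory with positive kinetic terms.

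The method owes the use of expansion-adapted wave gauges to Ringström [8]. Bernhardt [16] used the conformally rescaled inverse metric and a splitting into averages and oscillations for decelerating isotropic universes. The present proof rests on the fact that, with the axions as coordinates, all metric perturbations have the same positive mass at zero coupling. This lets one energy handle accelerating and decelerating directions together.

Two limitations remain. Theorem 1 covers the whole wedge, but stability is proved only under (9), where $\eta$ is close to $1$. Also, the action (1) has not been derived from ten- or eleven-dimensional supergravity.
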